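# The Complete Family of Dual N=2 Supergravity Actions in Ten Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which potentials can occur together in a local action for non-chiral $N=2$ supergravity in ten dimensions. The dilaton and the three form fields offer sixteen choices of electric or magnetic potentials, and exactly ten are possible. Five are those found by Chamseddine. In the other five an eight-form replaces the dilaton; we construct these actions and prove their supersymmetry to all orders in the fermions. The remaining six choices are excluded for every action that has a regular expansion around flat space and no extra degrees of freedom, whatever its auxiliary fields, and even without Lorentz covariance. Every covariant action of this kind realises exactly one of the ten choices. The same argument excludes a six-form potential in eleven dimensions.

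## 1. Introduction

The branes of type IIA theory couple both to the form fields of the supergravity and to their duals, so one would like to know which of these fields can serve as the variables of an action. Chamseddine [1] showed that the standard formulation [2], with forms of degrees (1,2,3), has dual versions (1,6,3), (1,2,5), (7,2,3) and (7,2,5). His method stops there, because the six-form action contains the one-form and the three-form undifferentiated. A similar difficulty blocks the passage from the three-form to a six-form in eleven dimensions [3,4]. The failure of one method does not show that the missing theories do not exist.

Most later work keeps each potential together with its dual, in the field equations [5], in a pseudo-action [6], or in an action with an auxiliary field or an extra dimension [7,8,9]. Ref. [8] also obtains the six-form version, and mentions an $N=1$ superspace formulation with a six-form and an eight-form. Pulmann, Ševera and Valach [10] construct dual gauge theories from boundary conditions of a topological theory, which gives a sufficient condition for duality.

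The closest results on necessary conditions are those of Henneaux, Knaepen and Schomblond [11,12]. They classify the higher conservation laws and the consistent vertices of forms whose free action is of Maxwell type, and for that field content the obstruction found below can be anticipated from their list of vertices. A free form has many other actions, however, including non-covariant ones and ones built on mixed-symmetry tensors (see e.g. [13]).

The aim of this paper is to settle the question without prescribing the fields or the free action. We label a set of potentials by four degrees, the first being 0 for the dilaton or 8 for its dual. With the terms "formulation" and "potential" defined in section 4, we prove the following.

**Theorem.**

(a) *Each of the ten sets*
$$(q,1,2,3),\quad (q,1,6,3),\quad (q,1,2,5),\quad (q,7,2,3),\quad (q,7,2,5),\qquad q=0,8, \tag{1.1}$$
*is realised by a generally covariant action that is locally supersymmetric to all orders in the fermions.*

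(b) *A formulation with a six-form potential has neither a five-form nor a seven-form potential. The other six sets therefore never occur.*

(c) *A Lorentz covariant formulation has exactly one potential from each of the four dual pairs. Its set of potentials is therefore one of (1.1).*

Section 2 recalls the type IIA theory, and section 3 constructs the ten actions. Section 4 defines a general formulation. Section 5 studies its free limit and proves the first statement of (c). Section 6 proves (b) and treats eleven dimensions and the massive theory. Section 7 describes how the formulations are connected.

## 2. N=2 supergravity in ten dimensions: (0,1,2,3)

We omit wedge signs. In the Einstein frame the Lagrangian [2] is
$$L=L_0(F_1,F_2,F_3,F_4)-\tfrac12A_2\,dA_3\,dA_3,\qquad L_0=\mathcal R*1-\tfrac12\sum_{n=1}^4F_n*F_n+\text{fermions}, \tag{2.1}$$
where
$$F_1=d\phi,\quad F_2=e^{3\phi/4}dA_1,\quad F_3=e^{-\phi/2}dA_2,\quad F_4=e^{\phi/4}(dA_3+A_1dA_2). \tag{2.2}$$

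We need the following properties of the complete theory, quartic fermion terms included. The dilaton and the forms enter $L_0$, and the supersymmetry variations of the vielbein and fermions, only through the $F_n$. The dependence is polynomial, and $L_0$ has degree two. The remaining variations are
$$\delta\phi=b_0,\quad \delta A_1=e^{-3\phi/4}b_1,\quad \delta A_2=e^{\phi/2}b_2,\quad \delta A_3=e^{-\phi/4}b_3+A_1\delta A_2, \tag{2.3}$$
where the $b_p$ are built from the vielbein, the fermions and the supersymmetry parameter. The gauge transformations are
$$\delta A_1=d\Lambda_0,\qquad \delta A_2=d\Lambda_1,\qquad \delta A_3=d\Lambda_2-\Lambda_0\,dA_2 . \tag{2.4}$$

As in [1], the theory can be arranged in two ways. First, the Chern–Simons term equals $\frac12dA_2A_3dA_3$ up to a total derivative. In this form $A_2$ occurs in the Lagrangian and the transformation rules only through $dA_2$.

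Second, put $A_3'=A_3-A_1A_2$, $K_2=dA_1$ and $K_4=dA_3'$. Then $F_4=e^{\phi/4}(K_4+A_2K_2)$ and
$$A_2dA_3dA_3=A_2K_4^2+A_2^2K_2K_4+\tfrac13A_2^3K_2^2+d\big(A_1A_2^2K_4+\tfrac23A_1A_2^3K_2\big). \tag{2.5}$$
The supersymmetry variation of $A_3'$ is $e^{-\phi/4}b_3-\delta A_1A_2$, and its gauge variation is $d\Lambda_2'-\Lambda_1K_2$. Now $A_1$ and $A_3'$ occur only through $K_2$ and $K_4$.

Set the fermions to zero and define $F_{10-n}=-*F_n$ for $n\le4$. The Bianchi identities and matter field equations then have the quadratic form familiar from [5]:
$$
\begin{aligned}
dF_1&=0, & dF_9&=\tfrac34F_2F_8-\tfrac12F_3F_7+\tfrac14F_4F_6,\\
dF_2&=\tfrac34F_1F_2, & dF_8&=-\tfrac34F_1F_8-F_3F_6,\\
dF_3&=-\tfrac12F_1F_3, & dF_7&=\tfrac12F_1F_7+F_2F_6-\tfrac12F_4F_4,\\
dF_4&=\tfrac14F_1F_4+F_2F_3,\qquad & dF_6&=-\tfrac14F_1F_6+F_3F_4 .
\end{aligned}\tag{2.6}
$$

## 3. The dual actions with an eight-form

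We use the Lagrange multiplier argument of [14,1], in a form that needs no expansion in the fermions.

Suppose that a potential $A$ enters a Lagrangian and one of its local symmetries only through the $n$-form $K=dA$, and does so polynomially. Regard $K$ as independent, transform it by $\delta K=d(\delta A)$, and keep the other rules. After integration by parts, the variation of the Lagrangian is the undifferentiated parameter times a local expression.

This expression vanishes whenever $K$ is closed. Closure is a set of linear conditions on the derivatives of $K$ at a point, so the expression lies in the ideal generated by the components of $dK$ and their derivatives. Integrating by parts again gives
$$\delta\int L=\int dK\;\Xi \tag{3.1}$$
with $\Xi$ local and linear in the parameter. It follows that
$$L'=L-K\,dA_{9-n},\qquad \delta A_{9-n}=(-1)^{n+1}\Xi \tag{3.2}$$
defines an exactly invariant action. The multiplier imposes $dK=0$, so the two theories are locally equivalent.

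Apply this to the two arrangements of section 2, for supersymmetry and for the gauge symmetries. The first gives $(0,1,6,3)$, with an independent field $K_3$. The second gives $(0,7,2,3)$, $(0,1,2,5)$ and $(0,7,2,5)$, according to whether we treat $K_2$, $K_4$ or both. Together with (2.1), these are the five theories of [1].

The dilaton appears in them through exponentials, which we now remove. Assign weights $w$ as follows.

| field | $A_1,K_2$ | $A_2,K_3$ | $A_3,A_3',K_4$ | $A_5$ | $A_6$ | $A_7$ |
|---|---|---|---|---|---|---|
| $w$ | $3/4$ | $-1/2$ | $1/4$ | $-1/4$ | $1/2$ | $-3/4$ |

All five Lagrangians are invariant under $\phi\to\phi+c$, $X\to e^{-wc}X$. The transformation rules respect this scaling if each gauge parameter has the weight of its potential. This holds for (3.2) as well, since we may keep only the part of $\Xi$ that has the correct weight.

Introduce the invariant variables $a_p=e^{w\phi}A_p$ and $k_n=e^{w\phi}K_n$, and rescale the gauge parameters likewise. The dilaton now enters only through $V=d\phi$, and
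$$e^{w\phi}dA_p=\nabla a_p\equiv da_p-w\,Va_p . \tag{3.3}$$
We may therefore apply (3.2) once more, with $K=V$. The first arrangement gives
$$L_{(8,1,6,3)}=L_0(V,\nabla a_1,k_3,\nabla a_3+a_1k_3)+\tfrac12k_3a_3\nabla a_3-k_3\nabla a_6-V\,dA_8 . \tag{3.4}$$
The second gives
$$
\begin{aligned}
L_{(8,7,2,5)}={}&L_0(V,k_2,\nabla a_2,k_4+a_2k_2)-\tfrac12\big(a_2k_4^2+a_2^2k_2k_4+\tfrac13a_2^3k_2^2\big)\\
&-k_2\nabla a_7-k_4\nabla a_5-V\,dA_8 .
\end{aligned}\tag{3.5}
$$
To obtain $(8,1,2,5)$, set $k_2=\nabla a_1$ in (3.5) and delete the $a_7$ term. To obtain $(8,7,2,3)$, set $k_4=\nabla a_3'$ and delete the $a_5$ term. Doing both gives $(8,1,2,3)$. By (3.2), all these actions are gauge invariant and locally supersymmetric. Their eight-form couplings are of Freedman–Townsend type [15,12].

Each Lagrangian is a polynomial of degree two in $V$ and the independent $k_n$, with a Hessian that is invertible for small potentials. A single Gaussian elimination therefore removes these auxiliary fields.

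As an example we carry it out for the bosonic part of $(8,1,2,3)$, using $a_3$ rather than $a_3'$. For $n=2,3,4$ we have $F_n=G_n-Vu_{n-1}$, where
$$
\begin{aligned}
&G_2=da_1, && G_3=da_2, && G_4=da_3+a_1da_2,\\
&u_1=\tfrac34a_1,\quad && u_2=-\tfrac12a_2,\quad && u_3=\tfrac14a_3+\tfrac12a_1a_2 .
\end{aligned}\tag{3.6}
$$
With $u*v=\langle u,v\rangle*1$, define
$$
\begin{aligned}
V^\mu J_\mu*1&=V\Big(\sum_{n=2}^4u_{n-1}*G_n+\tfrac14a_2a_3da_3-dA_8\Big),\\
\mathcal M_{\mu\nu}&=\Big(1+\sum_p\langle u_p,u_p\rangle\Big)g_{\mu\nu}-\sum_p\langle i_\mu u_p,i_\nu u_p\rangle .
\end{aligned}\tag{3.7}
$$
The terms containing $V$ are $(V^\mu J_\mu-\frac12\mathcal M_{\mu\nu}V^\mu V^\nu)*1$. Eliminating $V$ gives
$$L_{(8,1,2,3)}=\Big(\mathcal R+\tfrac12J_\mu(\mathcal M^{-1})^{\mu\nu}J_\nu\Big)*1-\tfrac12\sum_{n=2}^4G_n*G_n-\tfrac12a_2\,da_3\,da_3 . \tag{3.8}$$

## 4. A general local action and its potentials

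From here on only the bosonic fields are needed. We write $D$ for the dimension, so that the arguments also apply to $D=11$.

Consider finitely many fields $\Phi$ with an action $S=S_2+S_3+\cdots$. Each $S_k$ is the integral of a homogeneous polynomial of degree $k$, with constant coefficients, in $\Phi$ and finitely many derivatives. Local expressions are formal series of such polynomials. The Euler–Lagrange expressions are $\mathcal E=\mathcal E^{(1)}+\mathcal E^{(2)}+\cdots$.

Let $R=\mathbb C[\partial_0,\dots,\partial_{D-1}]$, the ring of polynomials on complex momentum space. The linear local expressions, taken modulo the free equations $\mathcal E^{(1)}=0$, form a finitely generated $R$-module $M$. Those invariant under all gauge symmetries of $S_2$ form a submodule $M^{\rm inv}$.

As a reference we take the Fierz–Pauli action together with free $p$-forms, $p=1,2,3,8$. We call its module $M_0$ and put $T=M_0^{\rm inv}$. Thus $T$ is generated by the linearised curvature and by forms $f_1,\dots,f_4$, subject to the linear Bianchi identities and field equations. It is Lorentz covariant and is annihilated by $\Box$.

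We call $S$ a **formulation** of type IIA supergravity if it satisfies three conditions.

1. There are local expressions $g=\eta+h+\cdots$ and $F_n=f_n+F_n^{(2)}+\cdots$, with $h$ and $f_n$ linear in $\Phi$, for which the Einstein equation and (2.6) follow from the field equations. This means that the difference of the two sides of each equation is $\lambda\mathcal E$, with $\lambda$ a local differential operator.
2. Every gauge symmetry of $S_2$ extends to $S_2+S_3$ to first order.
3. The map $\iota:T\to M^{\rm inv}$ defined by $h$ and the $f_n$ is injective and has finite-dimensional cokernel.

Condition 2 is the usual consistency requirement of perturbation theory. Condition 3 says that the free theory has the observables of supergravity, up to finitely many zero modes such as the value of the dilaton. A formulation is **Lorentz covariant** if $\Phi$ transforms in a representation of the Lorentz group, $S_2$ is invariant, and $h$ and the $f_n$ transform as tensors.

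A formulation **has an $(n-1)$-form potential** if
$$f_n=d\alpha \quad\text{modulo the free field equations}, \tag{4.1}$$
where $\alpha$ is linear in $\Phi$ and finitely many derivatives, with coefficients polynomial in $x$. This holds in particular if $F_n=dA_{n-1}+{}$nonlinear terms on shell, whether $A_{n-1}$ is fundamental or composite.

The ten actions of section 3 are covariant formulations. At each dualisation the multiplier imposes $dK=0$, the exterior derivative of the $K$ equation is the old $A$ equation, and the other equations keep their form. This gives condition 1. The quadratic actions are the standard ones, in first- or second-order form, which gives condition 3. Section 3 extended their gauge symmetries to all orders, which gives condition 2. Finally, the linearised $K$ equation reads $f_{10-n}=dA_{9-n}$, so each action has the potentials in its label. This proves part (a).

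### Conservation laws

Equation (4.1) says that $f_n$ is trivial in characteristic cohomology [16,11]. We need this cohomology for general coefficients.

Let $\Omega$ be the space of differential forms polynomial in $x$. For an $R$-module $X$, or a bounded complex of them, let $\mathcal H^j(X)$ be the total cohomology of $\Omega\otimes X$ with
$$d=dx^\mu\Big(\frac{\partial}{\partial x^\mu}+\partial_\mu\Big).$$
Tensor products are over $\mathbb C$, and $\partial_\mu$ acts on them by the Leibniz rule. Short exact sequences give long exact sequences of $\mathcal H$. There is a product $\mathcal H^k(X)\otimes\mathcal H^l(Y)\to\mathcal H^{k+l}(X\otimes Y)$. Setting $x=dx=0$ gives an $R$-linear map ${\rm ev}:\mathcal H^j(X)\to H^j(X)$ to ordinary cohomology.

The groups $\mathcal H^j$ are the local cohomology groups at zero momentum, and we use three standard properties of them. The commutative algebra needed here and below can be found in [17]. Call a module *nilpotent* if each of its elements is annihilated by all derivatives of sufficiently high order.

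**(P1)** If $Y$ is nilpotent, then $\mathcal H^j(Y\otimes X)\cong Y\otimes\mathcal H^j(X)$. Indeed, the operator $\exp(x^\mu\partial_\mu)$, with $\partial_\mu$ acting on $Y$, conjugates away the action on $Y$ in $d$. By the Poincaré lemma, ev is then an isomorphism for nilpotent modules, and hence for bounded complexes with nilpotent cohomology.

**(P2)** If $X$ is a bounded complex of projective modules that vanishes below degree $s$, and $Y$ is any module, then $\mathcal H^j(X\otimes Y)=0$ for $j<D+s$. Indeed, $R\otimes(\mathbb C[x]\otimes Y)$ is a free module, as one sees by filtering by the degree in the first factor. The Koszul complex of a free module is exact below degree $D$.

**(P3)** Let $E=\mathbb C[x]$, with $\partial_\mu$ acting by differentiation. It is a nilpotent injective $R$-module, the injective hull of $\mathbb C$. Let $\dagger$ denote the $R$-dual combined with $\partial\to-\partial$. For a bounded complex $X$ of finitely generated projective modules, define $X^\sharp$ by $(X^\sharp)^i=(X^{-1-i})^\dagger$, with the adjoint differentials. Integration by parts gives $\mathcal H^D(X^i)={\rm Hom}_R((X^i)^\dagger,E)$. Since $E$ is injective, we obtain the natural isomorphism
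$$\mathcal H^j(X)\cong{\rm Hom}_R\big(H^{D-1-j}(X^\sharp),E\big). \tag{4.2}$$
In particular $\mathcal H^j(X)$ is nilpotent. On finite-dimensional nilpotent modules, ${\rm Hom}_R(\,\cdot\,,E)$ is the vector space dual.

## 5. Electric and magnetic potentials in the free theory

The kinetic operator of $S_2$ is a self-adjoint map $C^{-1}\to C^0$ of free modules, with cokernel $M$. Extend it to the left to a finite projective resolution of $M$, and to the right by the adjoint maps:
$$C:\qquad \cdots\to C^{-2}\to C^{-1}\to C^0\to C^1\to\cdots,\qquad C^\sharp=C . \tag{5.1}$$
This is the linear Batalin–Vilkovisky complex. The module $C^{-2}$ generates the Noether identities, so $C^0\to C^1$ is the gauge variation. Therefore $H^i(C)=0$ for $i<0$ and $H^0(C)=M^{\rm inv}$. For $i\ge1$, $H^i(C)$ is ${\rm Ext}_R^{i+1}(M,R)$, up to $\partial\to-\partial$.

Replace $T$ by a finite projective resolution. Then $\iota$ lifts to a chain map, and we have
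$$T\xrightarrow{\ \iota\ }C\xrightarrow{\ \iota^\sharp\ }T^\sharp . \tag{5.2}$$

*The composite $\iota^\sharp\iota$ is a quasi-isomorphism at every nonzero complex momentum.*

To see this, note first that the punctured cone $p^2=0$ is smooth and is a single orbit of the complex Lorentz group. Away from the origin, $T$ is thus a vector bundle on the cone. The same is then true of $H^0(T^\sharp)$, and the other cohomology of $T^\sharp$ vanishes there.

The quotient $M/M^{\rm inv}$ embeds in $C^1$ and has no torsion. By condition 3, $M$ therefore has no associated prime of height two. The Auslander–Buchsbaum formula shows that $M$ has projective dimension at most one at every prime of height at most two. At these primes $H^i(C)$ vanishes for $i\ge1$, so $\iota$, and hence $\iota^\sharp$, are quasi-isomorphisms.

The composite is thus a map of vector bundles on the punctured cone whose determinant vanishes on no divisor. Such a determinant vanishes nowhere, which proves the statement.

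Let $N$ and $Z$ be the fibres of $\iota^\sharp\iota$ and $\iota^\sharp$, that is, their mapping cones shifted by one degree. We obtain a map of exact triangles
$$
\begin{array}{ccccc}
N&\to&T&\to&T^\sharp\\
\downarrow&&\downarrow&&\|\\
Z&\to&C&\to&T^\sharp .
\end{array}\tag{5.3}
$$
By what was just shown, the cohomology of $N$ is finite-dimensional and nilpotent.

The complex $T^\sharp$ begins in degree $-1$. Apply (P2) to it and to the positive-degree part of $C$. For every module $Y$ we find that
$$\mathcal H^j(Z\otimes Y)\to\mathcal H^j(C\otimes Y)\cong\mathcal H^j(M\otimes Y)\quad\text{is}\quad\begin{cases}\text{bijective},&j\le D-2,\\ \text{injective},&j=D-1.\end{cases} \tag{5.4}$$
In the same way, using (P1), $\mathcal H^j(T)\cong\mathcal H^j(N)\cong H^j(N)$ for $j\le D-2$. In this range we define
$$\gamma:\ \mathcal H^j(M)\cong\mathcal H^j(Z)\xrightarrow{\ \rm ev\ }H^j(Z). \tag{5.5}$$

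The relation between a field strength and its dual is now the following. *For $1\le n\le D-2$,*
$$\ker\big(\mathcal H^{D-n}(T)\to\mathcal H^{D-n}(M)\big)\ \cong\ \big(\gamma\,\iota\,\mathcal H^n(T)\big)^* . \tag{5.6}$$

By (4.2) and (5.4), the left side is ${\rm Hom}_R(Q,E)$, where $Q$ is the cokernel of $H^{n-1}(C)\to H^{n-1}(T^\sharp)$. The lower row of (5.3) identifies $Q$ with the image of $H^{n-1}(T^\sharp)\to H^n(Z)$. This map factors through $H^{n-1}(T^\sharp)\to H^n(N)$, which is onto because $H^n(T)=0$. Hence $Q$ is the image of $H^n(N)\to H^n(Z)$, which is $\gamma\iota\mathcal H^n(T)$. It is finite-dimensional and nilpotent, and (5.6) follows.

For a Lorentz covariant formulation, all resolutions and maps can be chosen covariant, because the complex Lorentz group is reductive. The set of momenta where $\iota$ fails to be a quasi-isomorphism is then invariant and has codimension at least three. Every nonzero orbit has codimension one, so this set contains at most the origin. The same holds for $\iota^\sharp$, so $Z$ has nilpotent cohomology. By (P1), *$\gamma$ is an isomorphism in the covariant case*, and (5.6) is an isomorphism of representations.

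### The groups $\mathcal H^n(T)$

We compute these from the reference theory, with $D=10$. By (4.2), $\mathcal H^j(M_0)$ for $j\le9$ is the cohomology of the complex of polynomial fields, gauge parameters and higher gauge parameters.

For $j\le8$, the Poincaré lemma shows that a $p$-form contributes a single Lorentz singlet, in degree $9-p$, in agreement with [11]. The graviton contributes the Killing vectors in degree 8, and these contain no singlet.

In degree 9 we have the polynomial solutions modulo gauge transformations, and again there is no singlet. An invariant polynomial $p$-form vanishes for $2\le p\le8$ and is exact for $p=1$. An invariant $h_{\mu\nu}$ can be gauged to $u(x^2)\eta_{\mu\nu}$. Its field equation then makes $u$ constant, which is pure gauge.

For $2\le n\le9$, equation (5.6) now shows that $\mathcal H^n(T)$ is an extension of a subspace of $\mathcal H^n(M_0)$ by the dual of a subspace of $\mathcal H^{10-n}(M_0)$. For $n=1$ it embeds in $\mathcal H^1(M_0)$, since $\mathcal H^0(M_0/T)\subset\mathcal H^0(C^1)=0$. Thus each $\mathcal H^n(T)$ with $1\le n\le9$ contains at most one singlet. For $n=3,4,6,7$ its total dimension is at most one.

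On the other hand, $f_n$ is nonzero in $\mathcal H^n(T)$ for each of the eight values of $n$. Otherwise its flux through a closed surface would vanish for every solution of the free field strength equations. Since we work over $\mathbb C$, we may test this in Euclidean signature. The volume form of $S^n$, pulled back to $(\mathbb R^{n+1}\setminus0)\times\mathbb R^{9-n}$, is closed and co-closed and has nonzero flux.

So $f_n$ spans the singlets of $\mathcal H^n(T)$, and for $n=3,4,6,7$ it spans the whole group. Write $[f_n]$ for its class in $\mathcal H^n(M)$. For an arbitrary formulation, (5.6) gives
$$[f_{10-n}]=0\iff\gamma[f_n]\ne0,\qquad n=3,4,6,7. \tag{5.7}$$
For a covariant formulation, the singlet part of (5.6) gives
$$[f_{10-n}]=0\iff[f_n]\ne0,\qquad n=1,2,3,4. \tag{5.8}$$
This is the first statement of part (c).

## 6. The missing formulations: (q,7,6,3), (q,1,6,5), (q,7,6,5)

We now include the cubic vertices. Quadratic local expressions, taken modulo the free equations, form the module ${\rm Sym}^2M$. Write (2.6) as $dF_n=Q_n(F)$.

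*If $F_n$ has a potential, its source is trivial:*
$$[f_n]=0\quad\Longrightarrow\quad Q_n([f])=0\ \text{ in }\ \mathcal H^{n+1}({\rm Sym}^2M). \tag{6.1}$$

Indeed, the first two orders of condition 1 read
$$df_n=\lambda^{(0)}\mathcal E^{(1)},\qquad dF_n^{(2)}-Q_n(f)=\lambda^{(0)}\mathcal E^{(2)}+\lambda^{(1)}\mathcal E^{(1)} . \tag{6.2}$$
By hypothesis $f_n=d\alpha+\mu\mathcal E^{(1)}$, where $\mu$ is a differential operator with coefficients polynomial in $x$. Hence $(\lambda^{(0)}-d\circ\mu)\mathcal E^{(1)}=0$ identically.

Order this operator with all powers of $x$ on the left. The coefficient of each monomial is then a Noether identity of $S_2$. By condition 2, each such identity annihilates $\mathcal E^{(2)}$ modulo the free equations. Modulo those equations we therefore have
$$Q_n(f)=d\big(F_n^{(2)}-\mu\mathcal E^{(2)}\big),$$
which proves (6.1).

It remains to show that certain products are not trivial.

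*Let $\alpha\in\mathcal H^k(M)$ and $\beta\in\mathcal H^l(M)$, with $k,l\le D-2$ and $k+l\le D-1$. Suppose that $k\ne l$, or that $\beta=\alpha$ and $k$ is even. Then*
$$\gamma\alpha\ne0,\quad\beta\ne0\quad\Longrightarrow\quad\alpha\beta\ne0\ \text{ in }\ \mathcal H^{k+l}({\rm Sym}^2M). \tag{6.3}$$

For Maxwell-type actions and $k+l\le D-2$, the nontriviality of such products is contained in [11]. We need it for an arbitrary free action, and also in degree $D-1$.

Suppose that $\alpha\beta=0$. The symmetrisation map ${\rm Sym}^2M\to M\otimes M$ gives $\alpha\otimes\beta+(-1)^{kl}\beta\otimes\alpha=0$. Let $\tilde\alpha$ and $\tilde\beta$ be the corresponding classes in $\mathcal H(Z)$. The injectivity in (5.4), with $Y=M$, gives
$$\tilde\alpha\otimes\beta+(-1)^{kl}\tilde\beta\otimes\alpha=0\quad\text{in }\ \mathcal H^{k+l}(Z\otimes M). \tag{6.4}$$

By (P3), $\gamma\alpha$ generates a nonzero nilpotent submodule of $H^k(Z)$. This submodule has a map to $E$ that sends $\gamma\alpha$ to 1. Since $E$ is injective, the map extends to a chain map $\zeta:Z\to E[-k]$, where $E[-k]$ is $E$ placed in degree $k$.

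Apply $\zeta\otimes1$ to (6.4). By (P1) the result lies in $E\otimes\mathcal H^l(M)$, and the first term becomes $\pm1\otimes\beta\ne0$. If $k\ne l$, the second term vanishes because $\mathcal H^l(E[-k])=0$. If $\beta=\alpha$ and $k$ is even, the second term equals the first. In both cases we have a contradiction, which proves (6.3).

Now let a formulation have a six-form potential, so that $[f_7]=0$. By (5.7), $\gamma[f_3]\ne0$.

Suppose that it also has a five-form potential. Then $[f_6]=0$, and (5.7) gives $[f_4]\ne0$. Applying (6.1) to the equation for $dF_6$ gives
$$[f_3][f_4]=\tfrac14[f_1][f_6]=0,$$
which contradicts (6.3). Hence $[f_6]\ne0$.

Suppose instead that it has a seven-form potential, so that $[f_8]=0$. The equation for $dF_8$ gives
$$[f_3][f_6]=-\tfrac34[f_1][f_8]=0 .$$
This product has degree $9=D-1$, and it again contradicts (6.3). Part (b) is proved, and with (5.8) so is part (c).

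**Eleven dimensions.** Define a formulation as in section 4, using the graviton and the three-form as reference theory and replacing (2.6) by $dF_4=0$, $dF_7=-\frac12F_4F_4$. The computation of section 5 shows that $f_4$ and $f_7$ span $\mathcal H^4(T)$ and $\mathcal H^7(T)$. If $[f_7]=0$, then (5.6) gives $\gamma[f_4]\ne0$, while (6.1) gives $[f_4]^2=0$. This contradicts (6.3). Thus *no formulation of eleven-dimensional supergravity has a six-form potential*. By (5.6), *every Lorentz covariant formulation has a three-form potential*.

**The massive theory.** Treat the Romans mass as an integration constant [18], described by a scalar $F_0$ that vanishes in the vacuum and has $f_0\ne0$ in $M$. Then $[f_0]\neq0$ in $\mathcal H^0(M)$. The linearised Einstein equation and the linear part of (2.6) are unchanged, as are the full equations for $dF_6$ and $dF_8$. The equation for $dF_2$ gains a nonzero multiple of $F_0F_3$.

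By (6.1) and (6.3), a six-form potential now excludes the one-form as well as the seven-form. In view of (5.8), no Lorentz covariant formulation of this theory has a six-form potential.

## 7. Conclusion: connections within the complete family

The theories $(0,1,2,3)$, $(0,7,2,3)$, $(0,7,2,5)$ and $(0,1,2,5)$ form the square described in [1], with $(0,1,6,3)$ attached at the first corner. Dualising the dilaton gives a second copy of this figure, joined to the first at each vertex. The theorem shows that nothing can be added to these ten vertices. In particular, the one-form and three-form of the six-form theory cannot be dualised by any choice of variables or auxiliary fields that respects conditions 1–3.

This is consistent with the existence of duality-symmetric actions. In [7,8] the relation between a field strength and the dual potential is obtained only after integrating a field equation and fixing an additional gauge symmetry, so it is not a local identity of the form (4.1). Actions of Sen's type [19] contain additional decoupled modes and do not satisfy condition 3.

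The classification concerns sets of potentials, and we do not claim that two actions with the same set are related by a local field redefinition. It is classical, and it does not cover actions with infinitely many fields or with no regular expansion around flat space.

## References

[1] A. H. Chamseddine, *A family of dual N=2 supergravity actions in ten-dimensions*, hep-th/9510100.

[2] I. C. G. Campbell and P. C. West, Nucl. Phys. B243 (1984) 112; F. Giani and M. Pernici, Phys. Rev. D30 (1984) 325; M. Huq and M. A. Namazie, Class. Quant. Grav. 2 (1985) 293.

[3] E. Cremmer, B. Julia and J. Scherk, Phys. Lett. 76B (1978) 409.

[4] H. Nicolai, P. K. Townsend and P. van Nieuwenhuizen, Lett. Nuovo Cim. 30 (1981) 315.

[5] E. Cremmer, B. Julia, H. Lü and C. N. Pope, hep-th/9806106.

[6] E. Bergshoeff, R. Kallosh, T. Ortín, D. Roest and A. Van Proeyen, hep-th/0103233.

[7] I. Bandos, N. Berkovits and D. Sorokin, hep-th/9711055.

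[8] I. A. Bandos, A. J. Nurmagambetov and D. P. Sorokin, *Various faces of type IIA supergravity*, hep-th/0307153.

[9] K. Mkrtchyan and F. Valach, arXiv:2207.00626; E. Joung and J. A. Rosabal, arXiv:2611.32437.

[10] J. Pulmann, P. Ševera and F. Valach, *A non-abelian duality for (higher) gauge theories*, arXiv:1909.06151.

[11] M. Henneaux, B. Knaepen and C. Schomblond, *Characteristic cohomology of p-form gauge theories*, hep-th/9606181.

[12] M. Henneaux and B. Knaepen, *All consistent interactions for exterior form gauge fields*, hep-th/9706119.

[13] G. Bossard, N. Boulanger and J. O'Connor, arXiv:2602.22491.

[14] H. Nicolai and P. K. Townsend, Phys. Lett. 98B (1981) 257.

[15] D. Z. Freedman and P. K. Townsend, Nucl. Phys. B177 (1981) 282.

[16] G. Barnich, F. Brandt and M. Henneaux, hep-th/9405109.

[17] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry* (Springer, 1995); W. Bruns and J. Herzog, *Cohen–Macaulay Rings* (Cambridge University Press, 1993).

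[18] L. J. Romans, Phys. Lett. 169B (1986) 374; E. Bergshoeff, M. de Roo, M. B. Green, G. Papadopoulos and P. K. Townsend, hep-th/9601150.

[19] A. Sen, arXiv:1511.08220.
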